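\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ln}{${\rm L}^{\natural}$}

\title{Polynomial-Time Localization of Minimizers\\ of Discrete Midpoint Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriguchi, Murota, Tamura and Tardella minimize a discrete midpoint convex function in $n$ variables, whose effective domain has $\ell_\infty$-size $K_\infty$, with ${\rm O}(n\log K_\infty)$ calls of a local minimization oracle. A single call may take exponential time. We show that ${\rm O}(n)$ calls suffice, whatever $K_\infty$ is, and that $32$ calls suffice when the effective domain is known. The remaining work is deterministic and polynomial. The reason is that, on a known domain, a point within $\ell_\infty$-distance $16$ of a minimizer can be computed in polynomial time. Distance $0$ requires $2^n-1$ function evaluations, and for integrally convex functions polynomially many evaluations cannot guarantee a distance of smaller order than $n/\log n$. The proof rests on a gradient inequality and on the fact that a discrete midpoint convex set is \Ln-convex apart from a boundary layer of constant thickness.
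\end{abstract}

\section{Introduction}

For a function $f:\ZZ^n\to\RR\cup\{+\infty\}$, consider the inequality
\begin{equation}\label{dmc}
 f(x)+f(y)\ \ge\ f\left(\left\lceil\frac{x+y}{2}\right\rceil\right)+f\left(\left\lfloor\frac{x+y}{2}\right\rfloor\right).
\end{equation}
The functions that satisfy it for all pairs are the \Ln-convex functions, which can be minimized in polynomial time \cite{Mur}. Moriguchi, Murota, Tamura and Tardella \cite{MMTT} dropped the requirement for pairs at $\ell_\infty$-distance one, where (\ref{dmc}) expresses submodularity. This led them to the globally and the locally discrete midpoint convex functions.

They proved a scaling theorem and a tight proximity theorem for these functions, and combined the two into a minimization algorithm \cite[Theorem 6.3]{MMTT}. The algorithm makes ${\rm O}(n\log K_\infty)$ calls of an oracle that minimizes over a neighborhood of radius two, where $K_\infty$ is the $\ell_\infty$-size of the effective domain $\dom f$. If one call costs $F(n)\le 5^n$ function evaluations, the total is
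\begin{equation}\label{old}
 {\rm O}(nF(n)\log K_\infty).
\end{equation}
Some exponential cost is unavoidable, because the class contains all functions on $\{0,1\}^n$. This obstruction, however, lies in a single unit cube, whereas (\ref{old}) pays for it up to $n$ times at each scale.

The aim of this paper is to show that the difficulty is confined to a neighborhood of constant radius. When the effective domain is known, we compute in deterministic polynomial time a point within $\ell_\infty$-distance $16$ of a minimizer (Theorem~\ref{THloc}). As a consequence (Theorem~\ref{THmin}), the bound (\ref{old}) is replaced by
\begin{align*}
 {\rm O}(nF(n))+n^{{\rm O}(1)}\log K_\infty &\qquad\text{if, as in \cite{MMTT}, one point of $\dom f$ is given},\\
 32\,F(n)+n^{{\rm O}(1)}\log K_\infty &\qquad\text{if $\dom f$ is known, for instance if it is a box}.
\end{align*}
Our algorithm uses the oracle only on neighborhoods of radius one, and only for the unscaled function. In the second case the number of calls is optimal up to a constant factor among algorithms whose other work is polynomial. The localization theorem does not extend to integrally convex functions: there, even on a box, polynomially many evaluations leave an uncertainty of order $n/\log n$ (Proposition~\ref{PRic}).

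Two structural results are behind the algorithm. First, a discrete midpoint convex set becomes \Ln-convex when each side of its bounding box is moved inward by at most three (Theorem~\ref{THcore}). Second, the differences of $f$ along a chain from $x$ to $x+\one$, which need not form a subgradient, give a correct inequality for a minimizer that lies far from the chain in sufficiently many coordinates (Theorem~\ref{THgrad}). With this inequality the ellipsoid method can locate all but a bounded number of the coordinates of a minimizer, and enumeration locates the others.

To our knowledge, (\ref{old}) is the best published bound for discrete midpoint convex functions. Tamura and Tsurumi \cite{TT} obtained descent and scaling algorithms with neighborhoods of radius one for directed discrete midpoint convex functions, a class incomparable with the present one. The scaling algorithm for integrally convex functions \cite{MMTTic} has a superexponential factor in front of $\log K_\infty$; see the survey \cite{MT}. Close in spirit is Mizutani's algorithm \cite{Miz} for set functions that are submodular on all pairs at Hamming distance at least $k$. That problem can be solved exactly in polynomial time for fixed $k$, whereas here no inequality is available inside a unit cube. From submodular function minimization \cite{GLS} we borrow the use of greedy vectors as cutting planes. The device of running the ellipsoid method against an oracle that always returns a cut is also known; see \cite{PR}.

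Section~\ref{SCdef} contains the definitions, the theorem on sets and a sensitivity bound. The gradient inequality is proved in Section~\ref{SCgrad} and is used in Section~\ref{SCred} to shrink the domain. The algorithms are assembled in Section~\ref{SCalg}, and lower bounds are given in Section~\ref{SClow}. The proofs concerning sets are postponed to Section~\ref{SCproof}.

\section{Discrete Midpoint Convex Sets and Functions}\label{SCdef}

\subsection{Definitions and known results}

Let $N=\{1,\dots,n\}$. We write $\one_A$ for the characteristic vector of $A\subseteq N$, and put $\one=\one_N$, $e_j=\one_{\{j\}}$, $g(A)=\sum_{j\in A}g_j$ and $s^+=\max(s,0)$. Componentwise maximum and minimum are denoted by $\vee$ and $\wedge$. A \emph{box} is a set $[l,u]=\{x\in\ZZ^n\mid l\le x\le u\}$, and $N_1(x)=[x-\one,x+\one]$. Distances are measured in the $\ell_\infty$-norm, and the \emph{width} of a set is its diameter. Every vector $x$ is given an auxiliary coordinate $x_0=0$.

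A set $S\subseteq\ZZ^n$ is \emph{discrete midpoint convex} (DMC) if it contains $\lceil(x+y)/2\rceil$ and $\lfloor(x+y)/2\rfloor$ whenever $x,y\in S$ and $\|x-y\|_\infty\ge2$. We call a function $f$ \emph{DMC} if $\dom f$ is a DMC set and (\ref{dmc}) holds whenever $\|x-y\|_\infty=2$. These are the locally discrete midpoint convex functions of \cite{MMTT}, and they include the globally discrete midpoint convex ones. The class is preserved by translation, by the reflection $x\mapsto-x$, by restriction to a box and by addition of a linear function. Throughout, $\dom f$ is finite and nonempty, and $K_\infty\ge2$ is an upper bound on its width.

\begin{theorem}[{\cite[Theorems 2.7, 3.2, 4.2, 5.1]{MMTT}}]\label{THknown}
Let $f$ be DMC and let $\alpha$ be a positive integer.

\noindent{\rm(1)} (Parallelogram inequality.) For $x,y\in\dom f$, put $v=y-x$, $m=\|v\|_\infty$ and
\[
 d^k=\one_{\{j\,\mid\,v_j\ge m+1-k\}}-\one_{\{j\,\mid\,v_j\le-k\}}\qquad(k=1,\dots,m),
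\]
so that $v=d^1+\dots+d^m$. If $d=\sum_{k\in J}d^k$ with $J\subseteq\{1,\dots,m\}$, then $x+d,\,y-d\in\dom f$ and $f(x)+f(y)\ge f(x+d)+f(y-d)$.

\noindent{\rm(2)} (Scaling.) The function $x\mapsto f(\alpha x)$ is DMC.

\noindent{\rm(3)} (Proximity.) If $x\in\dom f$ and $f(x)\le f(x+\alpha d)$ for all $d\in\{-1,0,1\}^n$, then $f$ has a minimizer within distance $n(\alpha-1)$ of $x$.
\end{theorem}

By (1) and the definition, a DMC set $S$ has the property
\begin{equation}\label{comp}
 x,y\in S,\ \ x\le y\ \Longrightarrow\ (x+\mu\one)\wedge y\in S\ \ (\mu=0,1,\dots),\quad \lfloor(x+y)/2\rfloor\in S.
\end{equation}

The \emph{best point} of a nonempty set $X\subseteq\dom f$ is the lexicographically smallest minimizer of $f$ on $X$. For sufficiently small $\varepsilon>0$ and for every $X$, it is the unique minimizer on $X$ of the DMC function $f(x)+\sum_j\varepsilon^jx_j$. Results about minimizers of DMC functions therefore apply to best points.

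Two indices $i,j\in\{0,\dots,n\}$ are \emph{tied} in $S$ if $x_i-x_j$ is constant on $S$. We call $S$ \emph{reduced} if no two distinct indices are tied. Any set becomes reduced when we delete the coordinates tied to $0$ and keep only the first coordinate of every other class of tied indices. This preserves distances, rounded midpoints, and the componentwise and lexicographic orders. Once the ties are known, we may thus assume that a set is reduced.

\subsection{\Ln-convex sets}

A nonempty set $D$ is \emph{\Ln-convex} if it contains both rounded midpoints of every pair of its points. A finite nonempty $D$ is \Ln-convex if and only if it is the set of integer solutions of a system
\begin{equation}\label{diff}
 x_i-x_j\le\gamma_{ij}\qquad(0\le i,j\le n,\ i\ne j)
\end{equation}
with integers $\gamma_{ij}$ \cite[Section 5.5]{Mur}. We take $\gamma_{ij}=\max_{x\in D}(x_i-x_j)$, and say that $D$ is \emph{explicit} if these numbers are given. From (\ref{diff}) one obtains
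\begin{equation}\label{lat}
 x,y\in D\ \Longrightarrow\ (x+\mu\one)\wedge y,\ \ (x-\mu\one)\vee y\in D\qquad(\mu=0,1,\dots).
\end{equation}
In particular, $D$ has a least element $a$ and a greatest element $b$. We call $\lfloor(a+b)/2\rfloor\in D$ the \emph{center} of $D$. If $b_j-a_j\le2\delta$ for an integer $\delta$, then every point of $D$ differs from the center by at most $\delta$ in coordinate $j$. Given any system of the form (\ref{diff}), shortest path computations decide its feasibility and yield $a$, $b$ and the explicit description.

A \emph{unit chain} is a sequence $x^0,x^1,\dots,x^n=x^0+\one$ whose successive differences are $e_1,\dots,e_n$ in some order.

\begin{lemma}\label{LMunit}
Let $D$ be a finite reduced \Ln-convex set.

\noindent{\rm(1)} If $u,u'\in D$ are distinct and $u\le u'$, then $u+e_j\in D$ for some $j$ with $u_j<u'_j$.

\noindent{\rm(2)} Every real solution $\xi$ of {\rm(\ref{diff})} lies in the convex hull of a unit chain in $D$. For explicit $D$ and rational $\xi$, such a chain can be found in polynomial time.
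\end{lemma}
\begin{proof}
For a real solution $\xi$, draw an arc $i\to j$ whenever $\xi_i-\xi_j=\gamma_{ij}$. This digraph is acyclic. Indeed, the $\gamma_{ij}$ on a cycle would sum to zero, and the indices on the cycle would then be tied.

(1) Take $\xi=u$. No arc leaves the set $\{j\mid u_j<u'_j\}$, so some $j$ in this set has no outgoing arc. Then $u+e_j\in D$.

(2) Choose distinct integers $\nu_0=0,\nu_1,\dots,\nu_n$ that increase along arcs. For all sufficiently small $\varepsilon>0$, the point $\xi'=\xi+\varepsilon\nu$ satisfies (\ref{diff}), and no $\xi'_i-\xi'_j$ with $i\ne j$ is an integer. The points $\lfloor\xi'+\theta\one\rfloor$ with $0\le\theta<1$ satisfy (\ref{diff}) and form a unit chain that does not depend on $\varepsilon$. Their average over $\theta$ is $\xi'$, so their convex hull contains $\xi'$ and, in the limit, $\xi$. The chain is found by sorting.
\end{proof}

\subsection{The core of a discrete midpoint convex set}

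Minimal and maximal elements below refer to the componentwise order.

\begin{theorem}\label{THcore}
Let $S$ be a finite DMC set with a minimal element $a$ and a maximal element $b\ge a$, and put $c=\lfloor(a+b)/2\rfloor$.

\noindent{\rm(1)} $S\subseteq[a-2\cdot\one,\ b+2\cdot\one]$.

\noindent{\rm(2)} The set $D=S\cap[(a+\one)\wedge c,\ (b-\one)\vee c]$ contains $c$ and is \Ln-convex.
\end{theorem}

We call $D$ a \emph{core} of $S$. To compute a core of $\dom f$ we use the following operation. A \emph{domain query} specifies a point $x\in\dom f$ and a box $B\subseteq N_1(x)$. Its answer is a point of $B\cap\dom f$, or the statement that there is none.

\begin{proposition}\label{PRcore}
Given a DMC function $f$ and a point of $\dom f$, an explicit core of $\dom f$ can be computed in polynomial time with ${\rm O}(n)$ domain queries and $n^{{\rm O}(1)}\log K_\infty$ function evaluations.
\end{proposition}

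Both statements are proved in Section~\ref{SCproof}.

\subsection{Sensitivity to box constraints}

The next proposition extends \cite[Proposition 6.1]{MMTT} by the same method.

\begin{proposition}\label{PRsens}
Let $f$ be DMC, and let the boxes $B=[l,u]$ and $B'=[l',u']$ meet $\dom f$. Suppose that all entries of $l'-l$ and $u'-u$ lie in $[-\delta_-,\delta_+]$, where $\delta_-,\delta_+$ are nonnegative integers. Then every minimizer $y$ of $f$ on $B$ is within distance $\delta_-+\delta_+$ of a minimizer of $f$ on $B'$. The best points in $B$ and in $B'$ are also within this distance.
\end{proposition}
\begin{proof}
Let $y'$ be a minimizer on $B'$ nearest to $y$, and suppose that $m=\|y'-y\|_\infty>\delta_-+\delta_+$. Apply Theorem~\ref{THknown}(1) to $v=y'-y$ with $d=d^{\delta_-+1}$. If $d_j=1$, then $v_j\ge\delta_++1$, and hence
\[
 y_j+1\le y'_j-\delta_+\le u_j,\qquad y'_j-1\ge y_j+\delta_+\ge l'_j.
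\]
If $d_j=-1$, then $v_j\le-\delta_--1$, and hence
\[
 y_j-1\ge y'_j+\delta_-\ge l_j,\qquad y'_j+1\le y_j-\delta_-\le u'_j.
\]
Thus $y+d\in B$ and $y'-d\in B'$. Since $f(y+d)\ge f(y)$, the parallelogram inequality gives $f(y'-d)\le f(y')$. But $y'-d$ is within distance $m-1$ of $y$, a contradiction. The assertion on best points follows by perturbation.
\end{proof}

\section{Gradient Inequality}\label{SCgrad}

In this section $f$ is DMC and $D=\dom f$ is a reduced \Ln-convex set. The \emph{gradient} of a unit chain $x^0,\dots,x^n$ in $D$ is the vector $g$ with $g_j=f(x^k)-f(x^{k-1})$, where $x^k-x^{k-1}=e_j$. For an \Ln-convex function this greedy vector is a subgradient. The following theorem is our substitute for that property.

\begin{theorem}[Gradient inequality]\label{THgrad}
Let $D$ have width at most $K$, where $K\ge1$, and let $y$ be its best point. Let $x$ be a point of a unit chain in $D$ with gradient $g$.

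\noindent{\rm(1)} If $\sum_j(y_j-x_j-2)^+\ge K$, then $g(\{j\mid y_j\ge x_j+2\})<0$.

\noindent{\rm(2)} If $\sum_j(x_j-y_j-2)^+\ge K$, then $g(\{j\mid y_j\le x_j-2\})\ge0$.
\end{theorem}

Write $\Delta_Af(z)=f(z+\one_A)-f(z)$ and $\Delta_j=\Delta_{\{j\}}$. Let $j\in A$ and $B\cap A=\emptyset$. The points $z$ and $z+\one_A+e_j-\one_B$ are at distance two, and their rounded midpoints are $z+\one_A$ and $z+e_j-\one_B$. If the four points lie in $D$, then (\ref{dmc}) reads
\begin{equation}\label{mono1}
 \Delta_Af(z)\le\Delta_Af(z+e_j-\one_B).
\end{equation}
For $B=\emptyset$ this can be rearranged as
\begin{equation}\label{mono2}
 \Delta_jf(z)\le\Delta_jf(z+\one_A).
\end{equation}
We use (\ref{mono2}) to bound $g(A)$ by a difference $\Delta_Af$ taken near the chain, and (\ref{mono1}) to carry this difference to $y$.

\begin{lemma}\label{LMshift}
Let $x^0,\dots,x^n$ be a unit chain in $D$ with gradient $g$, let $0\le k\le n$, and let $y\in D$. Put $A=\{j\mid y_j\ge x^k_j+2\}$. There is a point $p\in D$ such that
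\[
 p_j=x^k_j+1\ \ (j\in A),\qquad p_j\ge y_j\ \ (j\notin A),\qquad g(A)\le\Delta_Af(p).
\]
\end{lemma}
\begin{proof}
Number the coordinates so that $x^j-x^{j-1}=e_j$, and continue the sequence by $x^{n+j}=x^j+\one$ for $j=1,\dots,n$. Put $t=y\vee x^n\in D$ and
\[
 q^l=(x^l+\one)\wedge t\qquad(l=k,\dots,k+n).
\]
These points lie in $D$ by (\ref{lat}). If $j\notin A$, then $t_j\le x^k_j+1$, so $q^l_j=t_j\ge y_j$ for all $l$. If $j\in A$, then $t_j\ge x^k_j+2$, so $q^l_j=x^l_j+1$ for all $l$. Hence $p=q^k$ has the first two properties. Moreover, the sequence $(q^l)$ leads from $p$ to $p+\one_A$, and its nonzero steps are the vectors $e_j$ with $j\in A$.

It remains to show that the step $e_j$ increases $f$ by at least $g_j$. Put $z^\nu=(x^{j-1}+\nu\one)\wedge t$. The step starts at $z^\mu$, where $\mu=1$ if $j>k$ and $\mu=2$ if $j\le k$. In both cases $x^j_j+\mu=x^k_j+2\le t_j$. Therefore, for $0\le\nu\le\mu$, both $z^\nu$ and $z^\nu+e_j=(x^j+\nu\one)\wedge t$ lie in $D$. For $\nu<\mu$, the difference $z^{\nu+1}-z^\nu$ is the characteristic vector of a set containing $j$. Since $z^0=x^{j-1}$, inequality (\ref{mono2}) gives $g_j=\Delta_jf(z^0)\le\Delta_jf(z^\mu)$.
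\end{proof}

\begin{lemma}\label{LMbudget}
Let $p,y\in D$ and $A=\{j\mid y_j>p_j\}\ne\emptyset$. If
\[
 m:=\sum_{j\in A}(y_j-p_j-1)\ \ge\ \max_{j}\,(p_j-y_j),
\]
then $y-\one_A\in D$ and $\Delta_Af(p)\le f(y)-f(y-\one_A)$.
\end{lemma}
\begin{proof}
Upward moves on $A$ and downward moves outside $A$ can be combined within $D$. Precisely, if $u,w\in D$ satisfy $p\wedge y\le w\le p\le u\le p\vee y$, then
\begin{equation}\label{prod}
 u+w-p=(u\wedge y)\vee w\in D.
\end{equation}

By (\ref{lat}) and Lemma~\ref{LMunit}(1), there is a sequence $p=u^0,u^1,\dots,u^m=p\vee(y-\one)$ in $D$ whose steps are vectors $e_j$ with $j\in A$. The points $u^k+\one_A=(u^k+\one)\wedge(p\vee y)$ also lie in $D$. Put $w^k=(p-k\one)\vee(p\wedge y)\in D$. Then $w^0=p$, and the hypothesis gives $w^m=p\wedge y$.

Let $z^k=u^k+w^k-p$. By (\ref{prod}), both $z^k$ and $z^k+\one_A$ lie in $D$. We have $z^0=p$ and $z^m=y-\one_A$, and each step $z^{k+1}-z^k$ has the form $e_j-\one_B$ with $j\in A$ and $B\cap A=\emptyset$. By (\ref{mono1}), $\Delta_Af(z^0)\le\Delta_Af(z^m)$.
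\end{proof}

\begin{proof}[Proof of Theorem~\ref{THgrad}]
(1) Take $A$ and $p$ from Lemma~\ref{LMshift} with $x^k=x$. Then $A=\{j\mid y_j>p_j\}$, and
\[
 \sum_{j\in A}(y_j-p_j-1)=\sum_j(y_j-x_j-2)^+\ge K\ge\max_j\,(p_j-y_j).
\]
In particular $A\ne\emptyset$. The two lemmas give
\begin{equation}\label{key}
 g(A)\le f(y)-f(y-\one_A).
\end{equation}
The right-hand side is negative, because $y-\one_A$ lexicographically precedes the best point $y$.

(2) The derivation of (\ref{key}) is valid for any $y\in D$ satisfying the hypothesis of (1). Apply it to the function $z\mapsto f(-z)$, the point $-y$ and the reflected chain, whose gradient is $-g$. With $A=\{j\mid y_j\le x_j-2\}$, we obtain $-g(A)\le f(y)-f(y+\one_A)\le0$.
\end{proof}

\section{Shrinking the Domain}\label{SCred}

We use the following convention. Bounds on the number of function evaluations hold for arbitrary real values of $f$. Statements about running time assume rational values, and allow a polynomial dependence on the encoding length of these values and of the input.

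\begin{theorem}\label{THshrink}
Let $f$ be DMC, and let $D=\dom f$ be an explicit \Ln-convex set of width at most $K$, where $K$ is a positive integer. A box of width at most
\[
 8\lceil K/28\rceil+12
\]
that contains the best point of $D$ can be found deterministically, with time and number of evaluations polynomial in $n$ and $K$.
\end{theorem}

The proof occupies the rest of this section. We may assume that $D$ is reduced and contained in $[\zero,K\one]$. We denote its best point by $y$ and put
\[
 r=28,\qquad h=\lceil K/r\rceil+2,\qquad \delta=2h-1.
\]
The required width is then $4\delta$. Two classical tools are needed.

\begin{theorem}[{\cite[Theorem 6.4.1]{GLS}}]\label{THgls}
There is a deterministic algorithm with the following property. Given $d$, $\varphi$ and a separation oracle for a polyhedron $R\subseteq\RR^d$ that is definable by inequalities of encoding length at most $\varphi$, it finds a point of $R$ or correctly declares $R$ empty. If the answers of the oracle have encoding length at most $\varphi$, its running time is polynomial in $d$ and $\varphi$.
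\end{theorem}

\begin{theorem}[\cite{FT}]\label{THft}
Given $g\in\mathbb{Q}^n$, one can find in polynomial time a vector $\bar g\in\ZZ^n$ with $\|\bar g\|_\infty\le2^{{\rm O}(n^3)}$ such that $\bar g(A)$ and $g(A)$ have the same sign for every $A\subseteq N$.
\end{theorem}

Such a vector $\bar g$ also exists for real $g$, since the signs of the numbers $g(A)$ are realized by some rational vector.

\subsection{A test between two hypotheses}

\begin{proposition}\label{PRtest}
For $W\subseteq N$ with $|W|=r$ and for $z\in\ZZ^n$, consider the hypotheses
\[
 {\rm H}^+:\ \ y_j\ge z_j+2h\ \text{ for all }j\in W,\qquad\quad
 {\rm H}^-:\ \ y_j\le z_j\ \text{ for all }j\in W.
\]
There is a deterministic procedure ${\rm Test}(W,z)$ that rejects one of the two and never rejects a true hypothesis. Its time and number of evaluations are polynomial in $n$ and $K$.
\end{proposition}
\begin{proof}
If no point of $D$ satisfies one of the hypotheses, we reject that hypothesis. Otherwise let $a$ be the least point of $D$ satisfying ${\rm H}^+$, let $b$ be the greatest point satisfying ${\rm H}^-$, and put $c=\lfloor(a+b)/2\rfloor\in D$. For $j\in W$ we have $a_j-b_j\ge2h$, and hence
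\begin{equation}\label{wit}
 {\rm H}^+\ \Longrightarrow\ y_j\ge c_j+h,\qquad
 {\rm H}^-\ \Longrightarrow\ y_j\le c_j-h\qquad(j\in W).
\end{equation}

\emph{Step 1: threshold variables.}
We work with vectors $t=(t_{j,s}\mid j\in N,\ 1\le s\le K)\in\RR^{nK}$. The notation is extended to $0\le j\le n$ and $s\in\ZZ$ by constants: $t_{j,s}=1$ if $s\le0$, and $t_{j,s}=0$ in all other new cases. Let $\chi$ be the unknown vector with $\chi_{j,s}=1$ if $y_j\ge s$ and $\chi_{j,s}=0$ otherwise. It satisfies
\begin{equation}\label{lift}
 t_{j,s+1}\le t_{j,s},\qquad t_{i,s+\gamma_{ij}}\le t_{j,s}\qquad(0\le i,j\le n,\ i\ne j,\ s\in\ZZ).
\end{equation}
Only ${\rm O}(n^2K)$ of these inequalities contain a variable, and the others are true. Let $P^+$ be the polytope defined by (\ref{lift}) and $t_{j,c_j+2}=1$ $(j\in W)$. Let $P^-$ be defined by (\ref{lift}) and $t_{j,c_j-1}=0$ $(j\in W)$. By (\ref{wit}), ${\rm H}^+$ implies $\chi\in P^+$, and ${\rm H}^-$ implies $\chi\in P^-$.

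\emph{Step 2: a balanced point.}
Let rational points $t^+\in P^+$ and $t^-\in P^-$ be given. For $0\le j\le n$ define
\[
 \Phi_j(s)=t^+_{j,s+2}+t^-_{j,s-1}-1\qquad(s\in\ZZ),
\]
and extend $\Phi_j$ to $\RR$ by linear interpolation. This function is nonincreasing and goes from $1$ to $-1$, so its zeros form a nonempty interval $[\sigma_j,\tau_j]$. Let $\xi_j$ be the median of $\sigma_j$, $c_j$ and $\tau_j$. Then $\Phi_j(\xi_j)=0$. For $j\in W\cup\{0\}$ we have $\Phi_j(c_j)=0$, so $\xi_j=c_j$. In particular $\xi_0=0$.

By (\ref{lift}), $\Phi_i(s+\gamma_{ij})\le\Phi_j(s)$ for all real $s$. It follows that $\sigma_i\le\sigma_j+\gamma_{ij}$ and $\tau_i\le\tau_j+\gamma_{ij}$. We also have $c_i\le c_j+\gamma_{ij}$, and the median is monotone in its arguments. Hence $\xi$ satisfies (\ref{diff}).

\emph{Step 3: a cut for $t^+$ or for $t^-$.}
By Lemma~\ref{LMunit}(2), write $\xi=\sum_k\lambda_kx^k$ as a convex combination of a unit chain in $D$. Compute the gradient $g$ of the chain with $n+1$ evaluations, and let $\bar g$ be as in Theorem~\ref{THft}. Each coordinate takes two consecutive values on the chain. Therefore $\sum_k\lambda_k\Phi_j(x^k_j)=\Phi_j(\xi_j)=0$ for every $j$. Consequently some $x=x^k$ with $\lambda_k>0$ satisfies $\sum_j\bar g_j\Phi_j(x_j)\ge0$, that is,
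\begin{equation}\label{bal}
 \sum_{j\in N}\bar g_j\,t^+_{j,x_j+2}\ \ge\ \sum_{j\in N}\bar g_j\,(1-t^-_{j,x_j-1}).
\end{equation}
For $j\in W$, the number $\xi_j=c_j$ is an integer, so $\lambda_k>0$ forces $x_j=c_j$. Since $r(h-2)\ge K$, it follows from (\ref{wit}) that part (1) of Theorem~\ref{THgrad} applies under ${\rm H}^+$, and part (2) under ${\rm H}^-$. Thus $t=\chi$ satisfies
\begin{align}
 \sum_{j\in N}\bar g_j\,t_{j,x_j+2}&\le-1&&\text{if ${\rm H}^+$ is true},\label{cutp}\\
 \sum_{j\in N}\bar g_j\,(1-t_{j,x_j-1})&\ge0&&\text{if ${\rm H}^-$ is true}.\label{cutm}
\end{align}
By (\ref{bal}), $t^+$ violates (\ref{cutp}) or $t^-$ violates (\ref{cutm}).

\emph{Step 4: two runs of the ellipsoid method.}
Choose $\varphi$, polynomial in $n$ and $K$, that bounds the encoding length of all inequalities above and of the inequalities describing a single $0$--$1$ vector. Start two runs of the algorithm of Theorem~\ref{THgls} with $d=nK$, one for each hypothesis. Let $t^+$ and $t^-$ be their pending questions.

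If $t^+\notin P^+$ or $t^-\notin P^-$, answer the run concerned with a violated inequality of its polytope. Otherwise use Step~3 to answer one of the runs with (\ref{cutp}) or (\ref{cutm}), while the other waits. A repeated question receives its earlier answer. If a violated inequality has all coefficients zero, its hypothesis is false and we reject it at once.

Every question is cut off, so the answers given to each run are those of a separation oracle for the empty set. Hence one of the runs declares emptiness after polynomially many steps, and we reject its hypothesis. If that hypothesis were true, the same answers would be correct for the polyhedron $\{\chi\}$, which the algorithm cannot declare empty.
\end{proof}

\subsection{Locating all but a few coordinates}

\begin{proposition}\label{PRvote}
With time and number of evaluations polynomial in $n$ and $K$, one can find $x\in\ZZ^n$ such that $|y_j-x_j|\le\delta$ for all but at most $4r-4$ indices $j$.
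\end{proposition}
\begin{proof}
Start from any $x\in D$. Apply the following rules as long as one of them is applicable to some $U\subseteq N$ with $|U|=2r-1$.
\begin{itemize}
\item If ${\rm Test}(W,x)$ rejects ${\rm H}^-$ for every $r$-element set $W\subseteq U$, replace $x$ by $x+\one_U$.
\item If ${\rm Test}(W,x-2h\one)$ rejects ${\rm H}^+$ for every $r$-element set $W\subseteq U$, replace $x$ by $x-\one_U$.
\end{itemize}
When the first rule applies, at most $r-1$ indices of $U$ have $y_j\le x_j$, so at least $r$ have $y_j>x_j$. The move therefore decreases $\|y-x\|_1$ by at least one. The same is true of the second rule. There are thus at most $nK$ moves, and since $r$ is a constant, the search for a move is polynomial.

Suppose that, at termination, $y_j\ge x_j+2h$ holds on a set $U$ of size $2r-1$. Then ${\rm H}^+$ is true in ${\rm Test}(W,x)$ for every $r$-element set $W\subseteq U$. All these tests reject ${\rm H}^-$, so the first rule applies, a contradiction. Hence at most $2r-2$ indices have $y_j\ge x_j+2h$. Likewise, at most $2r-2$ have $y_j\le x_j-2h$.
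\end{proof}

\subsection{Locating the remaining coordinates}

\begin{proof}[Proof of Theorem~\ref{THshrink}]
Let $x$ be the point of Proposition~\ref{PRvote}. For $E\subseteq N$ with $|E|\le8r-8$, put
\[
 D(E)=\{z\in D\mid |z_j-x_j|\le\delta\ \text{ for all }j\notin E\}.
\]
If $D(E)$ is nonempty, it is \Ln-convex. In that case let $c(E)$ be its center, and let $z(E)$ be the best point among the points of $D$ that agree with $c(E)$ outside $E$. We find $z(E)$ by enumerating at most $(K+1)^{8r-8}$ points.

If $y\in D(E)$, then $|y_j-c_j(E)|\le\delta$ for $j\notin E$. Consider the two boxes that have range $[0,K]$ in the coordinates of $E$, and whose other coordinates are fixed to those of $y$ and of $c(E)$, respectively. Their best points are $y$ and $z(E)$. Proposition~\ref{PRsens} yields
\begin{equation}\label{near}
 y\in D(E)\ \Longrightarrow\ \|y-z(E)\|_\infty\le2\delta.
\end{equation}

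We do not know for which $E$ the premise holds, so we compare the candidates in pairs. Let $\mathcal E$ be the family of sets $E$ with $|E|\le4r-4$ and $D(E)\ne\emptyset$. For $E\in\mathcal E$ define the possibly empty box
\[
 Q(E)=\{w\in\ZZ^n\mid \|w-z(E\cup E')\|_\infty\le2\delta\ \text{ for all }E'\in\mathcal E\}.
\]
By Proposition~\ref{PRvote}, $y\in D(E^*)$ for some $E^*\in\mathcal E$. Then $y\in D(E^*\cup E')$ for every $E'\in\mathcal E$, so $y\in Q(E^*)$ by (\ref{near}). Any $w\in Q(E)$ and $w'\in Q(E')$ are both within distance $2\delta$ of $z(E\cup E')$. The smallest box containing all the $Q(E)$ therefore has width at most $4\delta$, and it contains $y$.
\end{proof}

\section{Minimization Algorithms}\label{SCalg}

\subsection{Localization algorithm}

Theorem~\ref{THshrink} is polynomial in the width of the domain. The proximity-scaling framework of \cite{MMTT} allows us to apply it only to domains of width ${\rm O}(n)$.

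\medskip
\noindent\textbf{Localization algorithm}
\begin{description}
\item[\rm L0:] Compute an explicit core $D$ of $\dom f$, restrict $f$ to $D$, and choose $c\in D$. Let $\alpha$ be the least power of two that exceeds the width of $D$, and set $z:=\zero$.
\item[\rm L1:] If $\alpha=1$, output $c+z$ and stop.
\item[\rm L2:] Set $\alpha:=\alpha/2$, $K:=2n+40$, and
$X:=\{w\in\ZZ^n\mid c+\alpha w\in D,\ \|w-2z\|_\infty\le n+20\}$.
\item[\rm L3:] While $K>20$, apply Theorem~\ref{THshrink} to the function $f^\alpha(w)=f(c+\alpha w)$ restricted to $X$, intersect $X$ with the box obtained, and set $K:=8\lceil K/28\rceil+12$.
\item[\rm L4:] Let $z$ be the center of $X$, and go to L1.
\end{description}

\begin{theorem}\label{THloc}
Let $f$ be a locally or globally discrete midpoint convex function with a bounded effective domain, and let a point of $\dom f$ be given. The localization algorithm finds a point of $\dom f$ within $\ell_\infty$-distance $16$ of a minimizer of $f$. It is deterministic, runs in polynomial time, and uses ${\rm O}(n)$ domain queries and $n^{{\rm O}(1)}\log K_\infty$ function evaluations.

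If $\dom f$ is a given box, or more generally an explicit \Ln-convex set, then no domain query is needed and the distance is at most $10$.
\end{theorem}
\begin{proof}
The restriction to $D$ is a restriction to a box, so it is DMC. By Theorem~\ref{THknown}(2), each $f^\alpha$ is DMC. Its domain is defined by $w_i-w_j\le\lfloor(\gamma_{ij}-c_i+c_j)/\alpha\rfloor$ and is \Ln-convex. Let $y^\alpha$ be its best point. We claim that $\|z-y^\alpha\|_\infty\le10$ at each visit to L1. This holds initially, when $\dom f^\alpha=\{\zero\}$.

After L2 has halved $\alpha$, we have $\|z-y^{2\alpha}\|_\infty\le10$. The point $2y^{2\alpha}$ is the best point for $f^\alpha$ among the points with even coordinates. Theorem~\ref{THknown}(3), applied with scaling unit $2$ to the perturbation of $f^\alpha$, gives $\|y^\alpha-2y^{2\alpha}\|_\infty\le n$. Hence $y^\alpha\in X$, and L3 preserves this.

The number $8\lceil K/28\rceil+12$ equals $20$ for $21\le K\le28$, and it is less than $2K/7+20<K$ for $K>28$. So L3 ends after ${\rm O}(n)$ iterations with a set of width at most $20$. Its center is within distance $10$ of $y^\alpha$, which proves the claim.

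The output is thus within distance $10$ of the best point of $D$. The corners of the two boxes in Theorem~\ref{THcore} differ by at most $3$ in each coordinate. By Proposition~\ref{PRsens}, the best point of $D$ is within distance $6$ of the best point of the original domain. The total distance is at most $16$. If $\dom f$ is explicit and \Ln-convex, we take $D=\dom f$ instead.

Step L0 is covered by Proposition~\ref{PRcore}. It is followed by ${\rm O}(\log K_\infty)$ phases. Each takes polynomial time and $n^{{\rm O}(1)}$ evaluations, because $K\le2n+40$.
\end{proof}

\subsection{Exact minimization}

A \emph{local minimization oracle} receives $x\in\dom f$ and a box $B\subseteq N_1(x)$, and returns a minimizer of $f$ on $B$. This is a special case of the $2$-neighborhood minimization oracle of \cite{MMTT}, so one call costs at most $\min(F(n),3^n)$ evaluations.

We say that $\dom f$ is \emph{known} if domain queries can be answered in polynomial time without evaluating $f$. This is the case for explicit \Ln-convex sets. It is also the case whenever the convex hull of $\dom f$ is given by linear inequalities. Indeed, a DMC set is integrally convex \cite[Proposition 2.5]{MMTT}, so its convex hull meets every integral box in an integral polytope \cite{MT}, and linear programming applies.

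\begin{theorem}\label{THmin}
Let $f$ be a locally or globally discrete midpoint convex function with a bounded effective domain, and let a point of $\dom f$ be given. A minimizer of $f$ can be found deterministically with

\noindent{\rm(1)} ${\rm O}(n)$ calls of the local minimization oracle in general, and

\noindent{\rm(2)} $32$ calls if $\dom f$ is known.

\noindent Outside these calls the algorithm takes polynomial time and $n^{{\rm O}(1)}\log K_\infty$ function evaluations.
\end{theorem}
\begin{proof}
Let $x$ be the point found in Theorem~\ref{THloc}. Starting from the box $\{x\}$, add $\one$ to the upper corner $16$ times, and then subtract $\one$ from the lower corner $16$ times. By Proposition~\ref{PRsens} with $\delta_-+\delta_+=1$, one call of the oracle turns a minimizer on one of these boxes into a minimizer on the next. The last box contains a minimizer of $f$. This proves (2). For (1), each of the ${\rm O}(n)$ domain queries is answered by one further call, followed by a check that the value of the returned point is finite.
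\end{proof}

\begin{remark}\rm
Because of the enumerations in Section~\ref{SCred}, the degree of the polynomial is in the hundreds. The gain over (\ref{old}) is therefore asymptotic, and it concerns classes for which $F(n)$ is superpolynomial, as it is for the class of all DMC functions.
\end{remark}

\section{Lower Bounds}\label{SClow}

The algorithms in this section are deterministic and may use unlimited computation.

A function on $\{0,1\}^n$ that equals $-1$ at one point and $0$ elsewhere is DMC, and finding its minimizer takes $2^n-1$ evaluations in the worst case. So the distance in Theorem~\ref{THloc} cannot be $0$, and neither can the number of calls in Theorem~\ref{THmin}. We have not determined the smallest distance attainable in polynomial time; it lies between $1$ and $16$.

The next proposition shows that integral convexity is not enough for Theorem~\ref{THloc}.

\begin{proposition}\label{PRic}
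Let $n=1+q(s+1)$ with positive integers $q,s$. An algorithm that finds a point at distance less than $q/2$ from a minimizer, for every integrally convex function with effective domain $\{0,\dots,q\}\times\{0,1\}^{n-1}$, needs at least $2^s$ evaluations. In particular, $n^{{\rm O}(1)}$ evaluations cannot guarantee distance ${\rm o}(n/\log n)$.
\end{proposition}
\begin{proof}
Name the variables $t\in\{0,\dots,q\}$ and $(t_k,u_k)\in\{0,1\}\times\{0,1\}^s$ for $k=1,\dots,q$. Put $\eta=t-\sum_kt_k$ and
\[
 f=|\eta|+\sum_{k=1}^q h_k(t_k,u_k),
\]
where the $h_k$ are arbitrary real functions.

We first check integral convexity. Let $x,y$ be points of the box with $t(x)\ge t(y)+2$. If $\eta(x)>\eta(y)$, decrease $t(x)$ by one and increase $t(y)$ by one. Otherwise some $k$ has $t_k(x)=1$ and $t_k(y)=0$; make the same change in $t$, and also exchange the $k$th blocks of $x$ and $y$. Either operation preserves $x+y$ and does not increase $f(x)+f(y)$. Repeating, we reach a pair at distance at most one. Hence $f(x)+f(y)\ge2\tilde f((x+y)/2)$, where $\tilde f$ is the local convex extension. By \cite[Theorem A.1]{MMTT}, this inequality characterizes integral convexity.

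Now answer all evaluations as if every $h_k$ were zero. After fewer than $2^s$ evaluations, each $u_k$ has a value $u_k^*$ that has not occurred. For $\tau\in\{0,1\}$, let each $h_k$ equal $-1$ at $(\tau,u_k^*)$ and $0$ elsewhere. Both functions agree with the answers. Their unique minimizers have $t=0$ and $t=q$, respectively, so the output is wrong for one of them.
\end{proof}

The number of domain queries in Theorem~\ref{THloc} is optimal up to a logarithmic factor, even for \Ln-convex functions.

\begin{proposition}
Let $n=qs$ with $s\ge2$. With fewer than $q$ domain queries and at most $2^{s-1}-2$ evaluations, no algorithm finds a point at distance less than $K/2$ from a minimizer for every \Ln-convex function whose effective domain contains $\zero$ and has width $K$. In particular, $\Omega(n/\log n)$ domain queries are needed in Theorem~\ref{THloc}.
\end{proposition}
\begin{proof}
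For nonzero vectors $d_1,\dots,d_q\in\{0,1\}^s$, let $f(x)=-\sum_jx_j$ on the \Ln-convex set
\[
 \{(t_1d_1,\dots,t_qd_q)\mid t_1,\dots,t_q\in\{0,\dots,K\}\}.
\]
Initially all $d_k$ are undecided. If an evaluated point is nonzero in some undecided blocks, answer $+\infty$, and in each of these blocks forbid the direction with the same support as the point. Other evaluations are determined by the decided blocks.

Suppose that the box of a domain query excludes the value $0$ in a coordinate $j$ of an undecided block $k$. Choose $d_k$ to be a direction that is not forbidden and is zero at $j$; this is possible, since $2^{s-1}-1$ nonzero directions are zero at $j$. Answer that the box misses the domain. Any other query can be answered from the decided blocks, with zeros in the undecided ones.

At the end some block is undecided and has two directions that are not forbidden. They give two functions consistent with all answers, whose unique minimizers are at distance $K$. For the last assertion take $K=33$ and $s=\Theta(\log n)$.
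\end{proof}

\section{Proofs about the Core}\label{SCproof}

\subsection{Proof of Theorem~\ref{THcore}}

(1) By reflection it suffices to prove the upper bound, and by translation we may assume $b=\zero$. For $y\in S$ put $M^+(y)=\max(0,y_1,\dots,y_n)$ and $M^-(y)=M^+(-y)$. Let $d^1,\dots,d^m$ be the decomposition of $y=y-b$ in Theorem~\ref{THknown}(1). If $M^+(y)>M^-(y)$, then $d^m$ is a nonzero nonnegative point of $S$, contrary to the maximality of $b$. Hence
\begin{equation}\label{pm}
 M^+(y)\le M^-(y)\qquad(y\in S).
\end{equation}

Suppose that some $y\in S$ has $M^+(y)\ge3$, and choose one with the least $m=\|y\|_\infty=M^-(y)$. The point $y-d^1\in S$ has norm $m-1$ and satisfies $M^+(y-d^1)=\min(M^+(y),m-1)$. By the choice of $y$ this forces $m=3$, so $M^+(y)=M^-(y)=3$. But then $\lceil y/2\rceil\in S$ has $M^+=2$ and $M^-=1$, contradicting (\ref{pm}).

(2) We have $c\in D$ by (\ref{comp}). Also $D$ is DMC and $D\subseteq[a,b]$. It remains to treat points $x,y\in D$ at distance one, whose rounded midpoints are $x\vee y$ and $x\wedge y$. If $b_j-a_j\le2$, the box defining $D$ fixes coordinate $j$ to $c_j$. Otherwise its range in this coordinate is $[a_j+1,b_j-1]$. Thus
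\begin{equation}\label{room}
 x_j\ne y_j\ \Longrightarrow\ a_j<x_j<b_j,\quad a_j<y_j<b_j.
\end{equation}

We may assume that $x$ and $y$ are incomparable. By (\ref{comp}), $y'=(y+\one)\wedge b$ lies in $S$. By (\ref{room}), the entry $y'_j-x_j$ is $2$ where $y_j>x_j$, and it is $0$ or $1$ elsewhere. Hence $\|y'-x\|_\infty=2$ and $x\vee y=\lfloor(x+y')/2\rfloor\in S$. In the same way, $y''=(y-\one)\vee a\in S$ gives $x\wedge y=\lceil(x+y'')/2\rceil\in S$. Both points lie in the box, so they belong to $D$. \qed

\subsection{Proof of Proposition~\ref{PRcore}}

Let $S=\dom f$. Membership in $S$ is decided by one evaluation. The summands $d^k$ of Theorem~\ref{THknown}(1) add up to $y-x$, and each $x+d^k$ lies in $S$. Hence, for every $x\in S$,
\begin{equation}\label{untie}
 \text{$i,j$ are not tied}\ \Longrightarrow\ w_i-w_j\ne x_i-x_j\ \text{ for some }w\in S\cap N_1(x).
\end{equation}

\paragraph{Step 1: finding the ties.}
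Fix the given point $x$. By (\ref{untie}), at most six domain queries, one for each pair of distinct values of $w_i-x_i$ and $w_j-x_j$, either show that $i$ and $j$ are tied or produce a point $w$ as in (\ref{untie}).

We keep a set $Z\subseteq S$, initially $\{x\}$, and a partition of $\{0,\dots,n\}$ into groups known to be tied, initially singletons. As long as $z_i-z_j$ is constant on $Z$ for some $i,j$ in different groups, we test this pair, and either merge the two groups or add $w$ to $Z$. There are at most $n$ mergers. Each addition splits a class of indices tied in $Z$, so there are at most $n$ additions. At the end the groups are the classes of indices tied in $S$. After ${\rm O}(n)$ queries we may therefore assume that $S$ is reduced.

\paragraph{Step 2: minimal upward moves.}
Away from the upper boundary, a reduced set can be climbed one coordinate at a time.

\begin{lemma}\label{LMsingle}
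Let $S$ be a reduced DMC set, let $x\in S$, and let $P$ be an inclusionwise minimal nonempty set with $x+\one_P\in S$. If some $b\in S$ satisfies $b\ge x+3\cdot\one_P$, then $|P|=1$.
\end{lemma}
\begin{proof}
Assume $x=\zero$ and $|P|\ge2$. By (\ref{untie}) there are $i,j\in P$ and $w\in S\cap\{-1,0,1\}^n$ with $w_i>w_j$.

We first arrange that $w_i=1$. If this fails, then $w_i=0$ and $w_j=-1$. The point $b'=(3\cdot\one)\wedge b$ lies in $S$ by (\ref{comp}), and $b'_j-w_j=4$. So $u=\lceil(w+b')/2\rceil\in S$. We have $\zero\le u\le2\cdot\one$, $u_i=2$ and $u_j=1$. We may thus replace $w$ by $\lfloor u/2\rfloor\in S$.

Now let $w_i=1>w_j$. The point $b''=(\one_P+\one)\wedge b\in S$ equals $2$ on $P$ and is $0$ or $1$ elsewhere. Since $b''_j-w_j\ge2$, the point $u=\lceil(w+b'')/2\rceil$ lies in $S$. It satisfies $\zero\le u\le2\cdot\one$, and it equals $2$ exactly on $P'=\{l\in P\mid w_l=1\}$. Hence $\one_{P'}=\lfloor u/2\rfloor\in S$. As $i\in P'$ and $j\notin P'$, this contradicts the minimality of $P$.
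\end{proof}

\paragraph{Step 3: finding maximal and minimal elements.}
Start the following procedure at the given point $x$, with $J=N$.
\begin{description}
\item[\rm A1:] Set $A:=\emptyset$. While $A\ne J$, do the following. If $x+\one_A+e_j\in S$ for some $j\in J\setminus A$, add such an index $j$ to $A$. Otherwise choose any $j\in J\setminus A$ and make a domain query for the box $[x+\one_A+e_j,\ x+\one]$. If the answer is a point $x+\one_{A'}$, set $A:=A'$. If there is no point, delete $j$ from $J$.
\item[\rm A2:] If $J=\emptyset$, output $x$ and stop. Otherwise find the largest integer $\lambda$ with $x+\lambda\one_J\in S$, set $x:=x+\lambda\one_J$, and go to A1.
\end{description}
During A1, the current point $x+\one_A$ lies in $S$, and it never decreases in the course of the procedure. Suppose that $z\in S$ satisfies $z\ge x+\one_A$ and $z_j>x_j$, where $j$ is the index of a query. Then the point $(x+\one)\wedge z\in S$ lies in the queried box. So an index is deleted only when no point of $S$ above the current point exceeds it in that coordinate. It follows that $A\subseteq J$ always holds, and that the output $b$ is a maximal element of $S$.

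After A2 we have $x+\one_J\notin S$, so every execution of A1 except the first deletes an index. There are thus at most $n+1$ executions. The nonnegative integers $\lambda$ with $x+\lambda\one_J\in S$ form an interval by (\ref{comp}), so the largest is found by doubling and bisection. The procedure makes ${\rm O}(n^3+n\log K_\infty)$ evaluations in all.

At most $n$ queries return no point. Consider a query that returns $x+\one_{A'}$, and put $x'=x+\one_A$. Take a minimal nonempty $P\subseteq A'\setminus A$ with $x'+\one_P\in S$. No single index could be added to $A$, so $|P|\ge2$. Since $b\ge x'$, Lemma~\ref{LMsingle} gives an index $l\in P$ with $b_l\le x'_l+2$. We charge the query to $l$. The query raises coordinate $l$, so each index is charged at most twice. The procedure therefore makes at most $3n$ queries.

The reflected procedure, started at the same point, gives a minimal element $a\le b$. This determines a core $D$ and a point $c\in D$.

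\paragraph{Step 4: describing the core.}
Since $D$ is the intersection of $S$ with a known box, membership tests and domain queries for $D$ reduce to those for $S$. Apply Step~1 to $D$, so that $D$ may be assumed reduced.

For $D$, the procedure of Step~3 needs no queries: by Lemma~\ref{LMunit}(1), if no single index can be added, the queried box contains no point of $D$. The same holds for the subset of $D$ on which one coordinate $j$ is held fixed, if we start with $J=N\setminus\{j\}$. Using evaluations alone, we can thus find the least element $p$ of $D$ and, for $j=0,\dots,n$, the greatest element $z^j$ of $\{x\in D\mid x_j=p_j\}$.

We claim that $\gamma_{ij}=z^j_i-p_j$. This is clear for $i=0$. Let $i\in N$ and $x\in D$, and put $\mu=x_j-p_j\ge0$. The point $(x-\mu\one)\vee p$ lies in $D$ and has $j$th coordinate $p_j$. Hence $z^j_i\ge x_i-\mu$, that is, $x_i-x_j\le z^j_i-p_j$, with equality for $x=z^j$. This yields the explicit description of $D$ within the stated bounds. \qed

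\end{document}
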